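\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\ra}{\mathsf a}
\newcommand{\rx}{\mathsf x}
\newcommand{\mob}{\mathsf m}
\newcommand{\J}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spreading dynamics under mildly singular potentials]{Spreading dynamics under mildly singular potentials: moving contact lines and Tanner's law without slip}
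\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the no-slip thin-film equation with a potential which behaves like $u^{1-m}$, $1<m<3$, at small heights and vanishes on the dry substrate. For every datum of finite energy, on the line or axisymmetric in the plane, we construct a global solution which meets the dry substrate at a right angle. Every axisymmetric solution relaxes to the set of single steady droplets, and to the global minimizer for a class of convex potentials. In dry complete wetting, as the range $\eps$ of the potential tends to zero, the wetted region of every axisymmetric solution converges to a disc which obeys Tanner's $t^{1/10}$ law on the time scale $\log(1/\eps)$. The constant in this law is explicit, and depends neither on the potential nor on the spreading coefficient.
\end{abstract}

\maketitle

\section{Introduction and results}

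\subsection{The problem}
We consider the thin-film equation without slip,
\begin{equation}\label{TFE}
u_t=\dv(u^3\nabla p),\qquad p=-\Delta u+Q'(u)\qquad\text{in }\{u>0\},
\end{equation}
for the height $u\ge0$ of a liquid on a flat solid. It is a gradient flow of the free energy
\[
E[u]=\int_{\R^N}\left(\tfrac12|\nabla u|^2+Q(u)\right)dx .
\]
At the contact line we require that no mass is lost and that
\begin{equation}\label{CL}
\tfrac12|\nabla u|^2-Q(u)\to0 .
\end{equation}
This is the free boundary condition of the static problem \cite{DG1,DS}, and the frictionless case of the conditions proposed in \cite{DG2}. Throughout the paper, either $N=1$, or $N=2$ and $u$ is radial. The second case describes a three-dimensional axisymmetric drop.

When $Q\equiv0$, a moving contact line dissipates energy at an infinite rate. This is the paradox of Huh and Scriven \cite{HS}. Kn\"upfer, Roodenburg and Vel\'azquez \cite{KRV} have proved that, for $Q\equiv 0$ and $N=1$, limits of positive solutions do have constant support. According to de Gennes \cite{dG}, intermolecular forces alone should be enough to let a drop spread.

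\subsection{The potential $Q$}
We assume that
\begin{equation}\label{Q}
\left\{\begin{array}{l}
Q\in C^2((0,+\infty)),\quad Q(0)=0,\quad \inf Q>-\infty,\\[1ex]
Q'(s)\sim-A(m-1)s^{-m}\ \text{ as }s\to0^+,\quad A>0,\quad 1<m<3,\\[1ex]
Q'\text{ grows at most polynomially at }+\infty\text{ if }N=2 .
\end{array}\right.
\end{equation}
As $s\to0^+$ we then have
\[
Q(s)\sim As^{1-m},\qquad G(s):=Q(s)-sQ'(s)\sim mAs^{1-m}.
\]
The basic example is $Q(s)=As^{1-m}-S$ for $s>0$, where $S$ is the spreading coefficient. Long-range attraction and gravity may be added.

Durastanti and Giacomelli \cite{DG1} showed that, for such potentials, $E$ has compactly supported minimizers of any mass. For $N=1$ these have contact angle $\pi/2$, and for large mass they typically look like a droplet or like a pancake. Among the problems raised in \cite{DG1} are the following:
\begin{itemize}
\item[(1)] whether \eqref{TFE} has solutions with a right contact angle which converge to a stable critical point of $E$;
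\item[(2)] which law governs the spreading of a macroscopic drop towards a microscopic pancake;
\item[(3)] uniqueness of minimizers for $N>1$.
\end{itemize}
This paper addresses (1) and (2). A partial answer to (3) comes as a by-product.

\subsection{The framework}
Earlier work on the dynamics falls into three groups.
\begin{itemize}
\item {\em Singular potentials.} Strongly singular potentials keep the film positive, so that there is no contact line \cite{BGW}. For milder ones, the weak solutions of \cite{BP,DGS} have zero contact angle. For \eqref{TFE}--\eqref{CL} we know only of results on travelling waves: formal ones in \cite{DG2}, and rigorous ones for partial wetting in \cite{DG3}.
\item {\em Nonzero contact angles.} For $N=1$ and $Q$ constant on $(0,+\infty)$, weak solutions of models with slip are constructed in \cite{O,BGK,Me}.
\item {\em Tanner's law} \cite{T}. The rigorous results known to us concern $N=1$ and small slip. Giacomelli and Otto \cite{GO} found the spreading rate up to constants, and travelling waves are treated in \cite{GGO}. Delgadino and Mellet \cite{DM} proved that the apparent support spreads at least as fast as the law predicts. They obtained equality under additional assumptions, which include convergence of the entropy dissipation.
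\end{itemize}

\subsection{Existence}
Every datum of finite energy gives rise to a global solution which conserves mass and satisfies the energy inequality (Theorem \ref{th:ex}). The datum may have any number of wet components. For a.e.\ time, \eqref{CL} holds pointwise, and
\begin{equation}\label{right}
u\sim\left(\tfrac{A(m+1)^2}{2}\right)^{\frac1{m+1}}|r-b|^{\frac2{m+1}}\qquad\text{as }r\to b .
\end{equation}
If $m\ge4/3$, this is true at every contact point $b$. If $m<4/3$, it is true at every contact point which borders dry substrate, but we do not exclude degenerate zeros inside the film.

The construction uses minimizing movements, as in \cite{O}. Condition \eqref{CL} survives the limit because finite dissipation forces the film into the shape \eqref{right} at small heights (Lemma \ref{descent}).

\subsection{Relaxation}
For $N=2$, all limit points of any solution as $t\to+\infty$ are single steady droplets carrying the whole mass (Theorem \ref{th:long}). If $Q$ is convex, the solution converges, except possibly for countably many values of the mass. If in addition $Q(s)/s$ is non-increasing, the steady droplet is unique and every solution converges to the global minimizer. For $N=1$, limit points up to translation are collections of steady droplets.

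\subsection{Tanner's law: comparison with de Gennes' prediction}
Let $N=2$, let $Q$ be purely repulsive with $S>0$ (the pancake case of \cite{DG1}), and replace $Q(u)$ by $Q(u/\eps)$. Theorem \ref{th:T} shows that at time $t\log(1/\eps)$ every solution is close to a paraboloid, and its wet set is close to a disc of radius $R(t)$, where
\[
R(t)^{10}=R_0^{10}+\frac{640}{3\pi^3}M^3t .
\]
Equivalently, $\dot R=\frac13\theta^3$, where $\theta$ is the slope of the paraboloid at its edge. So the contact line moves without slip. Moreover, the energy $S$ gained per unit of wetted area has no effect on the rate, as predicted in \cite{dG}.

The proof compares two logarithmic measures of the wet area. The first, $\A$, is built on $\log u$ and is essentially the functional of \cite{DM}. It grows at Tanner's rate plus a non-negative defect. The second, $\X$, is built on the logarithm of the mass lying beyond a given radius. An algebraic identity shows that $\X$ grows at most at Tanner's rate plus {\em three quarters} of that defect. Since $\A\le\X+o(1)$, the defect must vanish. The mass variable is combined with entropy dissipation also in \cite{KRV}, in a different way and in order to prove pinning.

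\subsection{Open questions}
We do not treat non-radial data for $N=2$. We also do not prove uniqueness of solutions, or boundedness of their support (the wet set has finite measure). For $S\le0$ the spreading law remains open; the Cox--Voinov law is expected when $S<0$.

\subsection{Notations}
If $N=1$ we let $r=x$, $I=\R$ and $\omega=1$. If $N=2$ we let $r=|x|$, $I=(0,+\infty)$ and $\omega=2\pi r$. Thus $dx=\omega\,dr$ and $\Delta u=(\omega u_r)_r/\omega$. We denote by $\D_M$ the set of non-negative $u\in H^1(\R^N)$ with $\int u\,dx=M$, radial if $N=2$. Positive constants $c,C$ may change from line to line. Arguments given at the right end of an interval apply equally at the left end.

\section{The contact-line condition}

Time plays no role in this section. By \eqref{Q}, $Q(s)+Cs\ge0$ and $|Q(s)|+s\ge c(1+s^{1-m})$ for $s>0$. Hence bounds on mass and energy give bounds on
\begin{equation}\label{bounds}
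\|u\|_{H^1},\qquad \int|Q(u)|\,dx,\qquad |\{u>0\}|,\qquad \int_{\{u>0\}}u^{1-m}dx .
\end{equation}
Also, $E[u]+C\int u$ is weakly lower semicontinuous in $H^1$.

\begin{definition}\label{def:prof}
A {\em profile} is a function $u\in\D_M$, $M\ge0$, such that $E[u]<+\infty$ and $p=-\Delta u+Q'(u)$ belongs to $H^1_{loc}(W)$, where $W=\{r\in I:u(r)>0\}$. Its dissipation and its stress are
\[
D[u]=\int_W u^3p_r^2\,\omega\,dr,\qquad H=\tfrac12u_r^2-Q(u)+up\quad\text{in }W .
\]
A {\em contact point} is an endpoint $b\in I$ of a component of $W$. It is {\em regular} if $H\to0$, and {\em degenerate} if $\liminf H=-\infty$, as $r\to b$ within that component.

A profile is {\em admissible} if $D[u]<+\infty$ and each contact point is either regular, or degenerate with $u>0$ a.e.\ in a neighbourhood of it.
\end{definition}

A profile belongs to $H^3_{loc}(W)$. Direct computations give, in $W$,
\begin{gather}
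H_r=up_r-\frac{\omega_r}{\omega}u_r^2,\qquad H+G(u)=\tfrac12u_r^2-u\Delta u,\label{Hr}\\
\Big(\frac{\omega u_r}{\sqrt u}\Big)_r=-\omega\,\frac{H+G(u)}{u^{3/2}},\qquad
\Big(\frac{\omega^2u_r^2}{u}\Big)_r=-2\omega^2\,\frac{H+G(u)}{u^2}\,u_r .\label{sq}
\end{gather}

\begin{lemma}[descent]\label{descent}
Let $K\subset\operatorname{int}K'$ be compact intervals of $I$, and let $\Lambda>0$. There exist $\delta,C_0>0$ with the following property. Let $u$ be a profile with $\int_{K'\cap W}(u_r^2+u^3p_r^2)\,dr\le\Lambda$, and let $r_0\in K$ satisfy
\begin{equation}\label{hyp}
s_0:=u(r_0)\in(0,\delta],\qquad u_r(r_0)\le0,\qquad H(r_0)\ge-\tfrac A4s_0^{1-m}.
\end{equation}
Then there is a contact point $b\le r_0+C_0s_0^{(m+1)/2}$ such that $u>0$, $u_r<0$ and $|H-H(r_0)|\le C_0$ in $(r_0,b)$. Moreover $H$ has a finite limit $H_b$ at $b$, and
\begin{equation}\label{mod}
|H-H_b|+|up|\le C_1u^\gamma\quad\text{in }(r_0,b),\qquad\gamma=\min\left\{\tfrac{m-1}4,\tfrac{3-m}2\right\}.
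\end{equation}
Here $C_1$ depends in addition on a bound for $|H(r_0)|+|p(r_0)|$.
\end{lemma}

\begin{proof}
Take $\delta\le1$ such that $G(s)\ge As^{1-m}$ in $(0,\delta]$. Let $[r_0,b)$ be the maximal interval in $K'$ on which $u>0$ and $H+G(u)>\frac A2u^{1-m}$. By \eqref{sq}, $u_r<0$ in $(r_0,b)$, and
\[
u_r^2\ge c\,u\left(u^{-m}-u(r_1)^{-m}\right)\quad\text{in }(r_1,b),\qquad\text{for every }r_1\in[r_0,b).
\]
Use $u$ as integration variable. Since $m>1$, we obtain
\begin{equation}\label{ints}
b-r_1\le Cu(r_1)^{\frac{m+1}2},\qquad\int_{r_1}^b\frac{dr}u\le Cu(r_1)^{\frac{m-1}2},\qquad\int_{r_1}^bu|p_r|\,dr\le Cu(r_1)^{\frac{m-1}4}.
\end{equation}
The third bound follows from the second by the Cauchy--Schwarz inequality.

By \eqref{Hr}, $H$ has a limit at $b$ and $|H-H(r_0)|\le C_0$, with $C_0$ independent of $\delta$. Now take $\delta$ so small that $C_0\le\frac A8\delta^{1-m}$ and that $b$ is interior to $K'$. Then $H+G(u)\ge\frac58Au^{1-m}$ in $[r_0,b)$, so maximality forces $u(b)=0$.

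By \eqref{ints}, $p$ varies by at most $Cs^{(m-5)/4}$ on $\{s/2\le u\le s\}$. Summing over dyadic values of $s$ gives $|up|\le C_1u^{(m-1)/4}$. Hence $u_r^2=2(H+Q(u)-up)\le C_1u^{1-m}$, and so $\int_{r_1}^bu_r^2\le C_1u(r_1)^{(3-m)/2}$. Inserting this and \eqref{ints} into \eqref{Hr} gives \eqref{mod}.
\end{proof}

\begin{corollary}\label{cor}
Let $u$ be a profile with $D[u]<+\infty$. Then \eqref{CL} and \eqref{right} hold at each regular contact point. If $m\ge4/3$, no contact point is degenerate.
\end{corollary}

\begin{proof}
Near a regular point there is $r_0$ satisfying \eqref{hyp}. Thus $up\to0$, which gives \eqref{CL}. Integrating $u_r\sim-\sqrt{2A}\,u^{(1-m)/2}$ gives \eqref{right}.

Let $b$ be degenerate, and fix $r_1$ close to $b$. For small $s$, let $r_s>r_1$ be the first point where $u=s$. Lemma \ref{descent} cannot apply at $r_s$, so $H(r_s)<-\frac A4s^{1-m}$. If $m\ge4/3$, then $u^{-1}\le s^{2-2m}u^{1-m}$ for $s\le u\le1$. By \eqref{Hr},
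\[
|H(r_s)|\le |H(r_1)|+C+s^{1-m}\Big(\int_{r_1}^bu^3p_r^2\,dr\int_{r_1}^bu^{1-m}dr\Big)^{1/2}.
\]
For $r_1$ close enough to $b$, this is a contradiction as $s\to0$.
\end{proof}

\begin{lemma}[closure]\label{closure}
Let $u_j$ be profiles with bounded masses and energies, whose contact points are all regular or degenerate. Assume that $u_j\to u$ locally uniformly in $I$, and that $\int_{K\cap W_j}u_j^3p_{j,r}^2\,dr$ is bounded for each compact $K\subset I$. Then $u$ is a profile, $u_j\to u$ in $C^2_{loc}(W)$, and $p_j\rightharpoonup p$ in $H^1_{loc}(W)$. Moreover:
\begin{itemize}
\item[$(i)$] each contact point $b$ of $u$ is regular or degenerate, and if it is regular then the corresponding endpoints $b_j$ for $u_j$ converge to $b$;
\item[$(ii)$] if all contact points of all $u_j$ are regular, then $u>0$ a.e.\ near each degenerate contact point of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
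On a compact interval of $W$, $p_{j,r}$ is bounded in $L^2$ and $p_j$ is bounded in $H^{-1}$. So $p_j$ is bounded in $H^1$ and $u_j$ in $H^3$, which gives the convergences. Let $(a,b)$ be a component of $W$ and fix $r_1\in(a,b)$. Let $b_j$ be the right endpoint of the component of $W_j$ containing $r_1$. Clearly $\liminf b_j\ge b$.

$(i)$ If $b$ is not degenerate, \eqref{hyp} holds with strict inequalities at points $r_0$ arbitrarily close to $b$. At such a point it also holds for $u_j$, for $j$ large. By Lemma \ref{descent}, $b_j\to b$ and $b_j$ is not degenerate. So $b_j$ is regular, and $|H_j|\le C_1u_j^\gamma$ in $(r_0,b_j)$. Letting $j\to\infty$ shows that $b$ is regular.

$(ii)$ If $\limsup b_j>b$, then along a subsequence $u_j>0$ in a fixed neighbourhood of $b$. By \eqref{bounds} and Fatou's lemma, $u>0$ a.e.\ there.

Otherwise $b_j\to b$, and we show that $b$ is not degenerate. Fix $s<\min\{\delta,u(r_1)\}$ with $\frac A4s^{1-m}\ge C_0+1$. Let $(r_j,b_j)$ be the maximal interval on which
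\[
0<u_j<s,\qquad u_{j,r}<0,\qquad |H_j|<C_0+1 .
\]
It is non-empty by Lemma \ref{descent}. That lemma also applies at $r_j$, and gives $|H_j(r_j)|\le C_0$. If $u_{j,r}(r_j)=0$, the lemma would apply towards the left as well. Then $u_j\le s$ on the whole component, whereas $u_j(r_1)>s$. Hence $u_j(r_j)=s$, so $r_j$ stays away from $b$. It follows that $|H|\le C_0+1$ near $b$.
\end{proof}

\section{Existence of a solution}

\begin{definition}\label{def:sol}
Let $u_0\in\D_M$ with $E[u_0]<+\infty$. A {\em solution} with datum $u_0$ is a function $u\in C([0,+\infty);L^1(\R^N))$ such that:
\begin{itemize}
\item $u(0)=u_0$, $u(t)\in\D_M$ for all $t$, and $u(t)$ is an admissible profile for a.e.\ $t$;
\item $u_t+\dv J=0$ in the sense of distributions on $(0,+\infty)\times\R^N$, with $J=-u^3\nabla p\,\one_{\{u>0\}}$;
\item $E[u(t)]+\int_0^tD[u(s)]\,ds\le E[u_0]$ for all $t\ge0$.
\end{itemize}
\end{definition}

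\begin{theorem}[existence]\label{th:ex}
Assume \eqref{Q}. For every $M>0$ and every $u_0\in\D_M$ with $E[u_0]<+\infty$ there exists a solution.

For any solution and a.e.\ $t$, \eqref{CL} and \eqref{right} hold at each contact point all of whose neighbourhoods meet $\{u(t)=0\}$ in positive measure. If $m\ge4/3$, they hold at every contact point.
\end{theorem}

The second statement is Corollary \ref{cor}. For the first one we begin with a single time step. Let $0<\sigma\le\tau<1$, let $\bar u\in\D_M$ have finite energy, and let $\mob=\bar u^3+\tau^{1/4}$. For $v\in\D_M$ define
\[
F[v](r)=\frac1{\omega(r)}\int_{\inf I}^r(\bar u-v)\,\omega,\qquad
\Phi(\sigma)=\inf_{v\in\D_M}\Big(E[v]+\frac1{2\sigma}\int\frac{F[v]^2}{\mob}\,dx\Big).
\]

\begin{lemma}\label{step}
The infimum is attained. Any minimizer $v$ is a profile, all of its contact points are regular, and $F[v]=-\sigma\mob\,p_r$ in its wet set.
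\end{lemma}

\begin{proof}
Along a minimizing sequence, $v_n\rightharpoonup v$ in $H^1$ and $F[v_n]\rightharpoonup F$ in $L^2(dx/\mob)$. We have $(\omega F)_r=(\bar u-v)\omega\in L^1$, so $\omega F$ has limits at the ends of $I$. For $N=2$ the limit at $r=0$ is zero, since $v_n\to v$ in $L^1_{loc}$. At an infinite end the limit is zero too, since there $\mob$ is bounded, $\int F^2\omega<\infty$ and $\int1/\omega=\infty$. Hence $v\in\D_M$, $F=F[v]$, and $v$ is a minimizer.

Let $p\in H^1_{loc}(I)$ be a primitive of $-F/(\sigma\mob)$. If $\tilde v\in\D_M$ differs from $v$ only in a compact interval $K\subset I$, then minimality gives
\[
E[\tilde v]-E[v]\ge\int p(\tilde v-v)\,dx-C_K\|\tilde v-v\|_{L^1}^2 .
\]
So $-\Delta v+Q'(v)-p$ is constant on the wet set, and we normalize $p$ to make it zero.

Let $b$ be a right contact point. The function $\xi=\frac12v_r^2-Q(v)$ satisfies $\xi_r=-pv_r-\frac{\omega_r}\omega v_r^2\in L^1$ near $b$. So $\xi$ has a limit $\xi_b$, and $H\to\xi_b$. To show that $\xi_b=0$ we stretch the film. For $r_0$ close to $b$ and $|s|$ small, let $\tilde v=v$ for $r\le r_0$, and for $r>r_0$ let
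\[
v_s(r)=(v\one_{\{r<b\}})\Big(r_0+\frac{r-r_0}{1+s}\Big),\qquad\tilde v=\max\{v_s,\,v\one_{\{r>b\}}\}.
\]
Then $\|\tilde v-v\|_{L^1}\le C|s|(b-r_0)\int_{r_0}^b|v_r|$. The mass can be restored by a multiple of a fixed bump supported in the wet set to the left of $r_0$. Therefore $E[\tilde v]-E[v]\ge-C\|\tilde v-v\|_{L^1}$.

Where the two functions in the maximum overlap, both are small, so $Q\ge0$ on their values. Thus the energy of the maximum does not exceed the sum of their energies. Differentiating the energy of $v_s$ at $s=0$, and using both signs of $s$, we get
\[
\Big|\int_{r_0}^b\Big(-\xi\omega+\big(\tfrac12v_r^2+Q(v)\big)\omega_r\,(r-r_0)\Big)dr\Big|\le C(b-r_0)\int_{r_0}^b|v_r|\,dr .
\]
Dividing by $b-r_0$ and letting $r_0\to b$ gives $\xi_b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
{\it Step 1: the scheme.} Starting from $u_0$, let $u_k$ be a minimizer for $\bar u=u_{k-1}$ and $\sigma=\tau$. For $t=(k-1)\tau+\sigma$ with $\sigma\in(0,\tau]$, set $u^\tau(t)=u_k$ and $\mob^\tau(t)=u_{k-1}^3+\tau^{1/4}$. Let $\tilde u^\tau(t)$ be a minimizer for $\bar u=u_{k-1}$ and step $\sigma$. This is De Giorgi's interpolation \cite[\S3.2]{AGS}. Let $J^\tau=F[u^\tau]/\tau$ and $\tilde J^\tau=F[\tilde u^\tau]/\sigma$.

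The function $\Phi$ is locally Lipschitz and $\Phi\le E[\bar u]$. Wherever $\Phi$ is differentiable, $\Phi'(\sigma)=-\frac12\int(\tilde J^\tau)^2/\mob^\tau$. Integrating in $\sigma$ and summing over $k$ gives
\begin{equation}\label{dEI}
E[u^\tau(t)]+\frac12\int_0^t\!\!\int\frac{(J^\tau)^2+(\tilde J^\tau)^2}{\mob^\tau}\,dx\,ds\le E[u_0].
\end{equation}
In addition, $E[\tilde u^\tau(t)]\le E[u_0]$ and $\int F[\tilde u^\tau(t)]^2/\mob^\tau\le C\tau$.

{\it Step 2: compactness.} On a compact $K\subset I$, the functions $u^\tau,\tilde u^\tau$ are bounded in $C^{1/2}$, and $\mob^\tau$ is bounded. For $\varphi$ supported in $K$, \eqref{dEI} gives
\[
\Big|\int(u^\tau(t)-u^\tau(s))\varphi\,dx\Big|\le C_K\|\varphi_r\|_{L^2}(|t-s|+\tau)^{1/2}.
\]
Taking for $\varphi$ a mollifier of width $(|t-s|+\tau)^{1/4}$, we find
\[
|u^\tau(t)-u^\tau(s)|\le C_K(|t-s|+\tau)^{1/8}\quad\text{and likewise}\quad|\tilde u^\tau-u^\tau|\le C_K\tau^{1/8}\qquad\text{in }K .
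\]
Since $\tau^{3/8}\le\tau^{1/4}$, it follows that
\begin{equation}\label{mobcomp}
(u^\tau)^3+(\tilde u^\tau)^3\le C_K\mob^\tau\quad\text{in }K .
\end{equation}
Along a subsequence, $u^\tau$ and $\tilde u^\tau$ converge locally uniformly in $[0,+\infty)\times I$ to a continuous function $u$ with $u(0)=u_0$. By the $H^1$ bound, $\sqrt{\mob^\tau}\to u^{3/2}$ in $L^2_{loc}([0,+\infty)\times\R^N)$. We may also assume that $J^\tau/\sqrt{\mob^\tau}\rightharpoonup f$ in $L^2$.

Therefore $u_t+\dv J=0$, where $J$ is the radial field $u^{3/2}f$. In $\{u>0\}$ we have $p^\tau_r=-J^\tau/\mob^\tau$ and $p^\tau\to p$ in distributions, so $J=-u^3\nabla p$ there. Since $J\in L^2((0,+\infty);L^1)$, mass is conserved. This also gives continuity in $L^1$.

{\it Step 3: the contact line.} By Fatou's lemma, $\liminf\int(J^\tau(t))^2/\mob^\tau(t)$ is finite for a.e.\ $t$. For such $t$, by \eqref{mobcomp} and Lemma \ref{step}, Lemma \ref{closure} applies along a subsequence realizing the lower limit. It shows that $u(t)$ is admissible and that $D[u(t)]$ is at most this lower limit. The same holds for $\tilde J^\tau$. The energy inequality now follows from \eqref{dEI} and Fatou's lemma.
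\end{proof}

\section{Relaxation to steady droplets}

A {\em steady droplet} is a profile which is positive exactly in a ball, is $C^2$ and radially strictly decreasing there, has constant pressure $p=\lambda$, and has regular contact points.

\begin{theorem}[relaxation]\label{th:long}
Assume \eqref{Q}, and let $u$ be any solution with mass $M>0$. If $N=2$:
\begin{itemize}
\item[$(i)$] the trajectory is precompact in $L^1(\R^2)$, and all its limit points as $t\to+\infty$ are steady droplets of mass $M$;
\item[$(ii)$] if $Q$ is convex in $(0,+\infty)$ and $M$ lies outside a countable set depending only on $Q$, then $u(t)$ converges in $L^1$;
\item[$(iii)$] if $Q$ is convex and $Q(s)/s$ is non-increasing, there is exactly one steady droplet of mass $M$. It is a global minimizer of $E$ for that mass, and $u(t)$ converges to it in $L^1$.
\end{itemize}
If $N=1$:
\begin{itemize}
\item[$(iv)$] for any $t_j\to+\infty$ and $x_j\in\R$, a subsequence of $u(t_j,x_j+\cdot)$ converges locally uniformly. The limit is a steady droplet on each of its wet components. If $Q$ is convex, each of these minimizes $E$ for its own mass.
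\end{itemize}
\end{theorem}

We first classify the profiles without dissipation.

\begin{lemma}\label{class}
Let $u\not\equiv0$ be a profile with $D[u]=0$, whose contact points are regular or degenerate. If $N=1$, it is a steady droplet on each wet component. If $N=2$, it is a single steady droplet, and $\lambda\int u=\int Q(u)$.
\end{lemma}

\begin{proof}
Each component $(a,b)$ is bounded, and on it $p=\lambda$ is constant and $H_r=-\frac{\omega_r}\omega u_r^2$. So all contact points are regular. If $N=1$ then $H\equiv0$, and the claim follows from the uniqueness theorem for the autonomous equation $u_{rr}=Q'(u)-\lambda$.

Let $N=2$. By the same theorem $u$ is not constant on any subinterval, so $H$ is strictly decreasing. It cannot vanish at both ends, hence $a=0$ and there is only one component.

We now look at the origin. We have $(ru_r)_r=r(Q'(u)-\lambda)$, and the positive part of $Q'(u)$ is in $L^4(B_b)$. So $ru_r$ has a limit as $r\to0$, and this limit is zero because $u\in H^1$. It follows that $u_r\le Cr^{1/2}$, so $u(0^+)\in[0,+\infty]$ exists. If $u(0^+)=0$, then $Q'(u)<\lambda$ and thus $u_r<0$ near $0$, which is absurd. Hence $Q'(u)\in L^4$ near the origin and $|u_r|\le Cr^{1/2}$. The equation then gives $u\in C^2(B_b)$.

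If $u_r(r_1)=0$ for some $r_1\in[0,b)$, then $u<u(r_1)$ in $(r_1,b)$. Indeed, a return to the value $u(r_1)$ would contradict the strict decrease of $H$. If $r_1>0$, then $u_{rr}(r_1)\ne0$, so $r_1$ is a strict local maximum. The minimum point of $u$ in $[0,r_1]$ then violates the property just shown. Thus $u_r<0$ in $(0,b)$.

Finally, integrating $(r^2H)_r=2r(\lambda u-Q(u))$ gives the identity.
\end{proof}

\begin{lemma}\label{uniq}
Let $Q$ be convex.
\begin{itemize}
\item[$(a)$] If $N=2$, two steady droplets with the same radius coincide.
\item[$(b)$] If $N=1$, or if $N=2$ and $Q(s)/s$ is non-increasing, two centred steady droplets with the same mass coincide.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_i$ have radii $b_i$ and pressures $\lambda_1\ge\lambda_2$. Let $r_i(s)$ be the radius at which $u_i=s$, and let $\theta_i(s)=|u_{i,r}|$ there. Primes denote $d/ds$. By convexity, $u_1-u_2$ is superharmonic on $\{0<u_1<u_2\}$. Hence:
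\begin{equation}\label{comp}
\text{if $\rho\le b_1$ and $u_1(\rho)\ge u_2(\rho)$, then $u_1\ge u_2$ in $B_\rho$.}
\end{equation}

$(a)$ By \eqref{comp}, $r_1\ge r_2$, with equality if $\lambda_1=\lambda_2$. Suppose $\lambda_1>\lambda_2$. We have $(\theta_i^2/2)'=Q'-\lambda_i+\theta_i/r_i$. By \eqref{CL}, $\theta_1^2-\theta_2^2\to0$ and $\theta_i\to+\infty$ as $s\to0$. So for small $s$,
\[
\tfrac12(\theta_1^2-\theta_2^2)'\le\lambda_2-\lambda_1+\frac{\theta_1-\theta_2}{r_2}<0 .
\]
Thus $\theta_1<\theta_2$ for small $s$. Since $r_i(s)=b_i-\int_0^s1/\theta_i$, this gives $r_1<r_2$, a contradiction.

$(b)$ Suppose $u_1\ne u_2$. As the masses agree, \eqref{comp} forces $b_1<b_2$ and $\lambda_1>\lambda_2$. It also shows that there is a level $s_*>0$ at which the graphs meet, with $u_1\ge u_2$ above it, $r_1<r_2$ below it, and $\theta_1(s_*)\ge\theta_2(s_*)$. If $N=1$, this contradicts $\theta_i^2/2=Q(s)-\lambda_is$.

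If $N=2$, let $\gamma_i=\theta_i/r_i$. Then
\[
(\gamma_i^2/2)'=(Q'-\lambda_i+2\gamma_i)/r_i^2 .
\]
The numerator is non-positive, because $2\gamma_i$ is the mean of $\lambda_i-Q'(u_i)$ over $B_{r_i}$ and $Q'$ is non-decreasing. So $(\gamma_1^2-\gamma_2^2)'<0$ wherever $s\le s_*$ and $\gamma_1\le\gamma_2$. Since $\gamma_1(s_*)\ge\gamma_2(s_*)$, we conclude that $\gamma_1\ge\gamma_2$ in $(0,s_*]$.

Now $\int_{\{u_i<s\}}u_i\,dx=2\pi\int_0^s\tilde s\,d\tilde s/\gamma_i(\tilde s)$, and the total masses agree. Hence $\int_{\{u_1>s\}}u_1\ge\int_{\{u_2>s\}}u_2$ for $s\le s_*$. For $s>s_*$ this inequality is obvious. As $Q(s)/s$ is non-increasing, it implies $\int Q(u_1)\le\int Q(u_2)$. By Lemma \ref{class} this means $\lambda_1\le\lambda_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
The quantities \eqref{bounds} are bounded in time, and $\int_0^\infty D<\infty$. Given $t_j\to+\infty$, choose $s_j\in[t_j,t_j+1]$ such that $u(s_j)$ is admissible and $D[u(s_j)]\to0$. Since $\int|J|\,dx\le CD^{1/2}$, the sequences $u(t_j)$ and $u(s_j)$ have the same limit points, also after translation if $N=1$. Lemmas \ref{closure} and \ref{class} describe these limit points.

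If $N=2$, the radial bound $u\le Cr^{-1/2}$ and the bound on the wet area give precompactness in $L^1$. This proves $(i)$.

The set of limit points is connected, and by Lemma \ref{closure}$(i)$ the radius is continuous on it. If it is not a single point, then by Lemma \ref{uniq}$(a)$ the radii of the steady droplets of mass $M$ cover an open interval. By the same lemma, such intervals are disjoint for different masses. This proves $(ii)$.

In $(iii)$, uniqueness and convergence follow from $(i)$ and Lemma \ref{uniq}$(b)$. By \cite[Theorem 2.1]{DG1}, $E$ has a radial global minimizer of each mass. A solution starting from it converges to the steady droplet, whose energy is therefore minimal.

For $N=1$, minimizers are steady droplets \cite[Corollary 4.1 and Theorem 4.5]{DG1}. So Lemma \ref{uniq}$(b)$ completes $(iv)$.
\end{proof}

\section{Tanner's law}

In this section $N=2$. Besides \eqref{Q} we assume that, for some $\nu\in(0,1]$,
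\begin{equation}\label{R}
\left\{\begin{array}{l}
Q''>0,\qquad\displaystyle\liminf_{s\to0^+}s^2Q''(s)>0,\qquad s^2Q''(s)\le Cs^{-\nu}\ \text{ for }s\ge1,\\[1ex]
Q(s)\to-S<0\ \text{ as }s\to+\infty .
\end{array}\right.
\end{equation}
This covers $Q(s)=As^{1-m}-S$ for all $1<m<3$ and $S>0$. We let $Q_\eps(s)=Q(s/\eps)$, write $E_\eps$ for its energy, and set $L=\log(1/\eps)$.

\begin{theorem}[Tanner's law]\label{th:T}
Assume \eqref{Q} and \eqref{R}. Let $u_{0\eps}\in\D_M$ be supported in $\overline{B_{R_0}}$, with $\sup_\eps E_\eps[u_{0\eps}]<+\infty$. Suppose that, as $\eps\to0$, $u_{0\eps}$ converges in $L^1$ to a function which is positive a.e.\ in $B_{R_0}$. Let $u_\eps$ be any solution with potential $Q_\eps$ and datum $u_{0\eps}$. Define
\[
R(t)^{10}=R_0^{10}+\frac{640}{3\pi^3}M^3t,\qquad U(t,x)=\frac{2M}{\pi R(t)^4}\left(R(t)^2-|x|^2\right)_+ .
\]
Then for every $T>0$, as $\eps\to0$,
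\[
\sup_{0\le t\le T}\big|\{u_\eps(Lt)>0\}\,\triangle\,B_{R(t)}\big|\to0,\qquad\int_0^T\|u_\eps(Lt)-U(t)\|_{L^1}\,dt\to0 .
\]
\end{theorem}

The data need not be close to a paraboloid. For instance, one may take a fixed multiple of $(R_0^2-|x|^2)_+^\alpha$ with $\frac12<\alpha<\frac1{m-1}$.

\subsection{Two measures of the wet area}
By \eqref{R}, $|Q'(s)|\le Cs^{-1-\nu}$ for $s\ge1$, and $G$ decreases to $-S$. We fix $h\ge1$ with $G(h)<0$. In the variable $z=r^2/4$ we have $dx=4\pi\,dz$, $D=4\pi\int zu^3p_z^2\,dz$, and
\[
u_t+\J_z=0,\qquad\J=-zu^3p_z=z^2u^3\Big(u_{zzz}+\frac2zu_{zz}-\frac1zQ_\eps''(u)u_z\Big).
\]
We introduce
\begin{gather*}
y(z)=\int_z^\infty u,\qquad Y=y+\eps^2L,\qquad\ell=\frac1{2L}\log\frac Y{\eps^2L},\\
q=\frac{u^2}{2Y},\qquad w=-u_z-q,\qquad\Xi=1+D+(LD)^{3/5}.
\end{gather*}
Note that $Y_z=-u$ and $q_z=-2qw/u$. The function $\ell$ is non-increasing, and takes values in $[0,1]$ for small $\eps$. On a straight wedge $q$ is nearly the slope, so $w$ measures the deviation from a wedge.

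Given $\Lambda,z^*>0$, let $\mathcal P_\eps$ be the set of admissible profiles for $Q_\eps$ with mass $M$ such that
\begin{equation}\label{P}
\int|\nabla u|^2dx+|\{u>0\}|\le\Lambda,\qquad y(z^*)\le\eps .
\end{equation}
Let $z_*=r_*^2/4>0$ be so small that \eqref{P} implies $y(2z_*)\ge M/8\pi$. Constants may depend on $Q,M,\Lambda,z^*,z_*$, and $\eps$ is assumed small in terms of these. By \eqref{P}, $u\le C$ for $r\ge r_*/2$.

We need two cut-offs. Let $g$ be the square of a smooth non-decreasing function of $z$ which vanishes exactly on $[0,z_*]$ and equals $1$ on $[2z_*,+\infty)$. Set $\zeta=g/z^2$. Let $\chi(s)=\chi_1(s/\eps)$, where $\chi_1$ is smooth and increases from $0$ on $[0,h]$ to $1$ on $[2h,+\infty)$. Define $\phi$ by
\[
\phi''(s)=-\chi(s)/s^2,\qquad\phi(0)=0,\qquad\phi'(+\infty)=0 .
\]
Then $0<\phi'(s)\le1/s$ and $\phi(s)=\log(1+s/\eps)+O(1)$. The two functionals are
\[
\A=\frac1L\int\zeta\,\phi(u)\,dz,\qquad\X=\int\zeta\,\ell\,dz .
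\]
Along $t\mapsto u_\eps(Lt)$ they are absolutely continuous, with derivatives
\begin{equation}\label{rates}
\ra=\int(\zeta\phi'(u))_z\,\J\,dz,\qquad\rx=\frac12\int\frac{\zeta\J}Y\,dz .
\end{equation}
For $\A$ this is the usual chain rule, since $u\in L^\infty_tH^1_x$ and $J\in L^2$ away from the origin. For $\X$ it follows from $y_t=\J$.

\begin{lemma}\label{static}
For $u\in\D_M$ we have $\displaystyle\X-\A\ge\int\zeta\min\{\ell,1-\ell\}\,dz-CL^{-1/2}$.
\end{lemma}

\begin{proof}
We have
\[
\log\Big(1+\frac u\eps\Big)\le\log\Big(1+\frac y\eps\Big)+\Big(\frac u{\eps+y}\Big)^{1/2}\le L(2\ell-1)_++C\log L+\Big(\frac u{\eps+y}\Big)^{1/2}.
\]
Since $y_z=-u$, we also have $\int u/(\eps+y)\,dz\le CL$. Multiply by $\zeta/L$, integrate, and use $\ell-(2\ell-1)_+=\min\{\ell,1-\ell\}$.
\end{proof}

\subsection{Bounds on the slope}
The next lemma is where the contact-line condition and the sign of $S$ are used. It says that the film is flat just above the pancake thickness. Let
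\[
\T=\{z\ge z_*:\ h\eps\le u\le2h\eps\},\qquad\theta=|u_r| .
\]

\begin{lemma}\label{slope}
Let $u\in\mathcal P_\eps$.
\begin{itemize}
\item[$(a)$] $\int_\T u_z^4/u\,dz\le C(D+\eps)$.
\item[$(b)$] $|u_z|^3\le C\Xi$ on $\{z\ge z_*,\ u\ge h\eps\}$, and $q^3\le C\Xi$ on $\{z\ge z_*\}$.
\item[$(c)$] Suppose that $u_r\ne0$ between two points of $\{z\ge z_*\}$ with heights $0<u_1<u_2$ and slopes $\theta_1,\theta_2$. Then $\theta_2^5\le C\theta_1^5+CD\log(u_2/u_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
A {\em flank} is a maximal interval $\Gamma\subset I$ on which $u>0$ and $u_r\ne0$. On a flank we take $u$ as independent variable, as is customary for travelling waves \cite{GGO,DG2}, and write $'=d/du$. Let $f=r\theta$ and $\kappa=\Delta u$. Then
\[
(f^2/2)'=r^2\kappa,\qquad\kappa'=Q_\eps''-p',\qquad D_\Gamma:=\int u^3(p')^2f\,du,\qquad\sum_\Gamma D_\Gamma\le D .
\]

{\it Step 1: growth of the slope.} At the top of $\Gamma$ we have $\liminf f=0$. Indeed, the top is either a critical point or the origin, where $\int f^2dr/r<\infty$. Now $f$ increases with $u$ wherever $\kappa>0$. So each maximal interval of heights on which $\kappa>0$ ends, from above, at a zero of $\kappa$. On such an interval,
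\[
\left(\tfrac12u^2f\kappa^2\right)'\ge uf\kappa^2+u^2Q_\eps''f\kappa-u^2f\kappa p'\ge\tfrac12uf\kappa^2+u^2Q_\eps''f\kappa-\tfrac12u^3(p')^2f .
\]
Integrating up to the upper end, and summing over these intervals, we get
\begin{equation}\label{hardy}
\sup_\Gamma u^2f\kappa_+^2+\int uf\kappa_+^2\,du+\int u^2Q_\eps''f\kappa_+\,du\le CD_\Gamma .
\end{equation}
By \eqref{P}, all radii in $\Gamma\cap\{r\ge r_*/2\}$ are comparable. Moreover $(f^3)'=3r^2f\kappa$, $(f^{5/2})'=\frac52r^2f^{1/2}\kappa$, and $u^2Q_\eps''\ge c$ for $u\le2h\eps$. So for heights $u_1<u_2$ in this part of $\Gamma$, \eqref{hardy} gives
\begin{align}
\theta(u_2)^3&\le C\theta(u_1)^3+CD_\Gamma\qquad\text{if }u_2\le2h\eps,\label{s3}\\
\theta(u_2)^5&\le C\theta(u_1)^5+CD_\Gamma\log(u_2/u_1).\label{s5}
\end{align}
In particular $(c)$ holds.

{\it Step 2: flanks which reach a contact point.} Suppose that $\Gamma$ descends from height $h\eps$ to zero within $\{r\ge r_*/2\}$. Let $\vartheta$ be the infimum of $\theta$ on this part. We claim that
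\begin{equation}\label{foot}
\vartheta^3\le CD_\Gamma .
\end{equation}
We may assume $\vartheta>0$. Write $s=u/\eps$, and let $\theta_h$ be the slope at $s=h$. By \eqref{Hr} and \eqref{hardy}, at $s=h$,
\begin{equation}\label{ath}
\tfrac12\theta_h^2+|G(h)|=H+u\kappa\le X+C(D_\Gamma/\vartheta)^{1/2}.
\end{equation}
Here $X=0$ if $H\le0$ at $s=h$. Otherwise $X$ is the supremum of $H$ over the maximal interval $(s_0,h]$ on which $H>0$.

In the latter case $H\to0$ as $s\to s_0$. This is true also if $s_0=0$, because $u$ is admissible. Integrating the second identity of \eqref{sq} from $s$ to $h$, with $0<H\le X$, gives
\[
cs^{1-m}-C\le\theta^2\le C\left(\theta_h^2+X+s^{1-m}\right)\qquad\text{in }(s_0,h].
\]
So $\theta\ge cs^{(1-m)/2}$ for $s\le s_1:=c(1+\vartheta)^{-2/(m-1)}$, while $\theta\ge\vartheta$ everywhere. Splitting the integral at $s_1$, we find $\int_{s_0}^hds/(s\theta)\le C\log(2+\vartheta)/\vartheta$. By \eqref{Hr}, the Cauchy--Schwarz inequality and $m<3$,
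\[
X\le\int_{\eps s_0}^{\eps h}\Big(u|p'|+\frac\theta r\Big)du\le C\Big(D_\Gamma\frac{\log(2+\vartheta)}\vartheta\Big)^{1/2}+C\eps\left(1+\theta_h^2+X\right).
\]
We insert this into \eqref{ath} and absorb the last term, using $G(h)\neq0$. In both cases we get
\[
\vartheta(1+\vartheta^2)^2\le\vartheta(1+\theta_h^2)^2\le CD_\Gamma\log(2+\vartheta),
\]
which implies \eqref{foot}.

{\it Step 3: conclusion.} Take a point of a flank with $r\ge r_*$ and height $\bar u\ge h\eps$, and follow the flank downwards. One of three things happens first.
\begin{itemize}
\item We reach a critical point, where $\theta=0$.
\item We reach a contact point, and \eqref{foot} applies.
\item We reach $r=r_*/2$. Then $\theta\le C\bar u$ somewhere in $[r_*/2,r_*]$, by the mean value theorem. This can happen for only one flank.
\end{itemize}
If the point lies in $\T$, \eqref{s3} gives $\theta^3\le CD_\Gamma$ there, with an additional $C\eps^3$ for the exceptional flank. Since $|u_z|\le C\theta$ and $\int_{\Gamma\cap\T}u_z^4/u\,dz=\int|u_z|^3du/u$, summing over the flanks gives $(a)$.

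For a general point we use \eqref{s3} below the height $h\eps$, and \eqref{s5} above it, where the logarithm is at most $CL$. This gives the first part of $(b)$.

Let $\Theta$ be the resulting bound on $|u_z|$. If $u(z)\ge2h\eps$, then $u\ge u(z)/2$ on $[z,z+u(z)/2\Theta]$, whence $q(z)\le2\Theta$. Otherwise $q(z)\le2h^2/L$.
\end{proof}

\subsection{The rates of growth}
Let $\Omega=(z_*,+\infty)\setminus\bigcup_i[\alpha_i,\beta_i]$. Here the union is finite (possibly empty), the intervals are disjoint and contained in $[z_*,+\infty)$, and $u>2h\eps$ on each of them. We write $\ra_\Omega,\rx_\Omega$ for the integrals \eqref{rates} restricted to $\Omega$, and set $[F]=\sum_i(F(\beta_i)-F(\alpha_i))$. Let
\begin{gather*}
\K=\int_\Omega g\chi\,uu_{zz}^2\,dz,\qquad\W=\int_\Omega g\chi\,\frac{q^2w^2}u\,dz,\qquad\Psi(u)=\int_0^u\chi(s)s^3Q_\eps''(s)\,ds,\\
\mathcal B_1=g\left(uu_zu_{zz}-\tfrac13u_z^3\right)+\tfrac13g_zuu_z^2,\qquad
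\mathcal B_2=g\Big(-quu_{zz}-q^2u_z-\tfrac23q^3+\frac{\Psi(u)}{2zY}\Big).
\end{gather*}

\begin{lemma}\label{two}
Let $u\in\mathcal P_\eps$ and $\mathcal R=C(D+D^{1/2})+C\Xi\,(L^{-\nu/2}+\sup_\Omega u)$, with $C$ independent of $\Omega$. Then
\begin{align}
\ra_\Omega&\ge[\mathcal B_1]+\tfrac89\K-\mathcal R,\label{lowA}\\
\rx_\Omega&\le[\mathcal B_2]+\tfrac23\K-\tfrac25\W+\mathcal R.\label{upX}
\end{align}
Moreover,
\begin{equation}\label{crude}
\ra\ge-C\Xi,\qquad|\rx|\le C\Xi .
\end{equation}
\end{lemma}

\begin{proof}
All integrations by parts take place on the compact set $\{z\ge z_*,\,u\ge h\eps\}$, where $u\in H^3$. By Lemma \ref{slope} and \eqref{P}, and since $q^4/u\le C\eps^6u/Y^4$ on $\T$,
\begin{equation}\label{errs}
\int_\Omega\chi u\,(1+u_z^2+q^2)\,dz\le C\Xi\sup_\Omega u,\qquad\int_\T\frac{u_z^4+q^4}u\,dz\le C(D+L^{-3}).
\end{equation}
We call a term {\em absorbable} if, for each $\eta>0$, it is bounded by $\eta\K+C_\eta\mathcal R$. Since $g_z^2\le Cg$, this is the case for $\int_\Omega(g+|g_z|)\chi u|u_{zz}|(1+|u_z|+q)$.

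{\it Proof of \eqref{lowA}.} The term $\int\zeta_z\phi'(u)\J$ is bounded by $CD^{1/2}$. With $\psi(u)=u\chi(u)$, and since $Q''>0$,
\[
\zeta\phi''(u)u_z\J\ge-g\psi u_z\left(u_{zzz}+\tfrac2zu_{zz}\right).
\]
The second summand is absorbable. For the first one we use the identity behind the entropy estimates of \cite{BBD}:
\[
-\psi u_zu_{zzz}=-(B_1)_z+\psi u_{zz}^2-\tfrac13\psi''u_z^4,\qquad B_1=\psi u_zu_{zz}-\tfrac13\psi'u_z^3 .
\]
We multiply by $g$ and integrate over $\Omega$. The term with $\psi''$ lives on $\T$, where $|\psi''|\le C/u$, so \eqref{errs} controls it. Since $B_1=\frac53\psi u_zu_{zz}-\frac13(\psi u_z^2)_z$, we have
\[
-\int_\Omega g(B_1)_z=[\mathcal B_1]+\int_\Omega\left(\tfrac53g_z\psi u_zu_{zz}+\tfrac13g_{zz}\psi u_z^2\right).
\]
The last integral is absorbable, and \eqref{lowA} follows.

{\it Proof of \eqref{upX}.} We split $\J=(1-\chi)\J+\chi\J$. The first part contributes at most
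\[
CD^{1/2}\Big(\eps^2\int\frac u{Y^2}\Big)^{1/2}\le CD^{1/2}.
\]
For the second part,
\begin{equation}\label{split}
\frac{\zeta\chi\J}{2Y}=g\chi\,quu_{zzz}+\frac2zg\chi\,quu_{zz}-\frac g{2zY}\,\Psi(u)_z .
\end{equation}
The middle term is absorbable.

Consider the last term. We have $0\le\Psi(u)\le C\eps^\nu u^{2-\nu}$, and $Y\ge c$ on the support of $g_z$. After an integration by parts, this term contributes $[g\Psi/2zY]$ plus at most
\[
C\eps^\nu+C\eps^\nu\int_{z_*}^\infty q^{1-\frac\nu2}\frac u{Y^{1+\nu/2}}\,dz\le C\Xi L^{-\nu/2}.
\]

For the first term of \eqref{split}, the relations $q_z=-2qw/u$ and $u_z+q=-w$ give the key identity
\begin{equation}\label{key}
quu_{zzz}=-(B_2)_z+3qwu_{zz}-\frac{4q^2w^2}u,\qquad B_2=-quu_{zz}-q^2u_z-\tfrac23q^3 .
\end{equation}
By Young's inequality,
\[
3qwu_{zz}-\frac{4q^2w^2}u\le\frac58uu_{zz}^2-\frac25\frac{q^2w^2}u .
\]
Multiplying \eqref{key} by $g\chi$ and integrating, we obtain at most
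\[
[gB_2]+\tfrac58\K-\tfrac25\W+\int_\Omega\left(g_z\chi+g\chi'u_z\right)B_2\,dz .
\]
On the support of $g_z$ we have $q\le Cu$, so $\int g_z\chi B_2$ is absorbable. The term with $\chi'$ lives on $\T$. There we integrate by parts once more:
\[
-\int_\Omega g\chi'qu\,u_zu_{zz}=\frac12\int_\Omega\left(g_z\chi'qu+g(u\chi')'qu_z-2g\chi'qw\right)u_z^2 .
\]
Since $|\chi'|+|(u\chi')'|\le C/u$, the whole term with $\chi'$ is bounded by $C\eps^2+C\int_\T(u_z^4+q^4)/u$. By \eqref{errs}, and since $\frac58<\frac23$, \eqref{upX} follows.

{\it Proof of \eqref{crude}.} The first bound is \eqref{lowA} with $\Omega=(z_*,+\infty)$. For the second,
\[
|\rx|\le CD^{1/2}\Big(\int_{z_*}^\infty q\,\frac uY\Big)^{1/2}\le C(LD)^{1/2}\Xi^{1/6}\le C\Xi .\qedhere
\]
\end{proof}

\subsection{Rigidity}
For $Z>0$, let $\lambda_Z=M/(2\pi Z^2)$ and $U_Z=\lambda_Z(Z-z)_+$. This is the paraboloid of mass $M$ and radius $2\sqrt Z$.

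\begin{proposition}\label{rigid}
Let $\eps_j\to0$ and $u_j\in\mathcal P_{\eps_j}$, with $L_jD[u_j]$ bounded.
\begin{itemize}
\item[$(i)$] For each $z_*$ as above, $\liminf(\ra_j-\rx_j)\ge0$.
\item[$(ii)$] Assume that $\ra_j-\rx_j\to0$ for each $z_*$ in a sequence tending to zero, and that $\ell_j\to\one_{(0,Z)}$ a.e. Then $u_j\to U_Z$ in $L^1$, and $\rx_j\to\frac13\lambda_Z^3$ for each of these $z_*$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to argue along subsequences. By \eqref{P} we may assume that $u_j\to V$ in $L^1$ and uniformly away from the origin. The limit $V\in\D_M$ vanishes for $z\ge z^*$. Let $Z_V=\sup\{z:V(z)>0\}$.

As in Lemma \ref{closure}, $u_j\to V$ in $C^2_{loc}$ of $\{z>0,\,V>0\}$. On each component of this set, $\Delta V$ is constant, that is, $V=c_0-\lambda z+c_1\log z$. If the component reaches the origin, then $c_1=0$ because $V\in H^1$. By Hopf's lemma, $V_z\ne0$ at each positive endpoint.

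{\it Step 1: the boundary terms.} Let $\delta>0$. Take a finite family of components meeting $(z_*,+\infty)$, which includes all those where $V$ exceeds $\delta$ at some $z>z_*$. From each of them remove an interval $[\alpha_i,\beta_i]$ whose ends are close to the ends of the component. If the component contains $z_*$, take $\alpha_i=z_*$. We obtain a set $\Omega$ on which $V\le\delta$.

The removed intervals contribute $O(D[u_j]^{1/2})\to0$ to $\ra_j$ and $\rx_j$. Since $\Xi$ is bounded, $\mathcal R\le C\delta$ for large $j$.

Now let $j\to\infty$, and then let $\alpha_i,\beta_i$ tend to the endpoints. Each endpoint in $(z_*,+\infty)$ contributes $\frac13g|V_z|^3$ to $[\mathcal B_1]$. At an endpoint other than $Z_V$ there is mass further out, so $q\to0$ and the contribution to $[\mathcal B_2]$ is zero. At $Z_V$ we have $q\to|V_z|$, so the contribution to $[\mathcal B_2]$ is $\frac13g|V_z|^3$.

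Let $F_0$ be the contribution of $Z_V$ to $[\mathcal B_1]$, with $F_0=0$ if $Z_V$ is not an endpoint in the family. Let $F_1\ge0$ be the sum of the other contributions. If $\alpha_i,\beta_i$ are close enough to the endpoints, Lemma \ref{two} gives for large $j$
\begin{equation}\label{lim}
\ra_j\ge F_0+F_1+\tfrac89\K_j-C\delta,\qquad\rx_j\le F_0+\tfrac23\K_j-\tfrac25\W_j+C\delta .
\end{equation}
Subtracting, and letting $\delta\to0$, we obtain $(i)$. Under the assumptions of $(ii)$ we obtain, for large $j$,
\begin{equation}\label{small}
F_1+\K_j+\W_j\le C\delta .
\end{equation}
Here $\delta$ and $z_*$ are arbitrarily small, and the family may include any given component. So $Z_V$ is the only positive endpoint. Hence $V=U_{Z_V}$ and $F_0=\frac13\lambda_{Z_V}^3$. By \eqref{lim} and \eqref{small}, $\rx_j\to F_0$.

{\it Step 2: $Z_V=Z$.} Since $\ell_j\to1$ in $(0,Z_V)$, we have $Z_V\le Z$. Suppose that $Z_V<Z'<Z$. Then $\ell_j(Z')\to1$, that is, $Y_j(Z')=\eps_j^{o(1)}$.

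At the point $\beta$ chosen near $Z_V$, both $-u_{j,z}$ and $q_j$ tend to $\lambda_{Z_V}$. We use Lemma \ref{slope}$(c)$ and the bound on $L_jD[u_j]$. They give $\gamma\in(0,1)$ and $c_1\in(0,\lambda_{Z_V})$, independent of $j$, $\beta$ and $\delta$, such that $-u_{j,z}\ge c_1$ from $\beta$ up to the first point $z_j>\beta$ where $u_j=\eps_j^\gamma$.

If $\beta$ is close to $Z_V$, then $z_j\le\beta+u_j(\beta)/c_1<Z'$. Therefore $q_j(z_j)\le\eps_j^{2\gamma-o(1)}\to0$. So on $(\beta,z_j)\subset\Omega$, where $g=\chi=1$, the function $q_j$ runs from above $c_1/2$ down to $o(1)$. Wherever $q_j\le c_1/2$ in this interval, we have $w_j\ge c_1/2$. Since $q^2w^2/u=\frac12q|w||q_z|$, we get
\[
\liminf_{j\to\infty}\W_j\ge\frac{c_1}4\int_0^{c_1/2}q\,dq=\frac{c_1^3}{32}.
\]
This contradicts \eqref{small} for small $\delta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:T}]
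All quantities are evaluated at $u_\eps(Lt)$. Let $Z(t)=R(t)^2/4$. A direct computation shows that
\begin{equation}\label{ODE}
\dot Z=\tfrac13Z^2\lambda_Z^3,\qquad U(t)=U_{Z(t)} .
\end{equation}
Fix $z^*>Z(T)$. Let $T_\eps\in(0,T]$ be the largest time such that $y(z^*)\le\eps$ on $[0,T_\eps]$. It suffices to find, in each sequence $\eps\to0$, a subsequence along which the theorem holds. We may assume that $T_\eps\to T_0\in[0,T]$.

{\it Step 1: bounds.} For $s>0$ we have $Q(s)\ge cs^{1-m}-C\min\{s,1\}$. On $[0,T_\eps]$ we also have $\int\min\{u/\eps,1\}\,dx\le4\pi(z^*+1)$. So the energy inequality gives, for some $\Lambda$ independent of $\eps$,
\begin{equation}\label{apriori}
\sup_{[0,T_\eps]}\Big(\int|\nabla u|^2+\int_{\{u>0\}}\Big(1+\Big(\frac\eps u\Big)^{m-1}\Big)\Big)+\int_0^{T_\eps}LD\,dt\le\Lambda .
\end{equation}
Thus $u_\eps(Lt)\in\mathcal P_\eps$ for a.e.\ $t\le T_\eps$. Moreover, $\Xi$ is uniformly integrable on $(0,T_\eps)$ along the sequence, and
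\begin{equation}\label{cheb}
|\{t\le T_\eps:LD>k\}|\le\Lambda/k\qquad\text{for all }k>0 .
\end{equation}
From now on $z_*$ ranges over a sequence which tends to zero, with $2z_*<Z(0)$.

{\it Step 2: the two areas agree.} By the assumptions on the data, both $\A(0)$ and $\X(0)$ tend to $\int_0^{Z(0)}\zeta$. So Lemma \ref{static} gives
\[
\int_0^{T_\eps}(\ra-\rx)\,dt=(\A-\X)(T_\eps)+o(1)\le o(1).
\]
By Proposition \ref{rigid}$(i)$ and \eqref{cheb}, the negative part of $\ra-\rx$ tends to zero in measure. By \eqref{crude}, it then tends to zero in $L^1$. Hence $\int_0^{T_\eps}|\ra-\rx|\,dt\to0$. Using Lemma \ref{static} again,
\begin{equation}\label{agree}
\sup_{[0,T_\eps]}\Big(|\X-\A|+\int\zeta\min\{\ell,1-\ell\}\,dz\Big)\to0 .
\end{equation}
By a diagonal argument we may also assume that $\ra-\rx\to0$ a.e.\ in $(0,T_0)$ for every $z_*$.

{\it Step 3: the limit radius.} Fix one value of $z_*$. By \eqref{crude}, the functions $\X$ are equicontinuous. So we may assume that they converge uniformly.

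Let $t_\eps\le T_\eps$ with $t_\eps\to t$. By Helly's theorem and \eqref{agree}, each limit point of $\ell(t_\eps,\cdot)$ is a.e.\ equal to some $\one_{(0,\tilde Z)}$. Here $2z_*\le\tilde Z\le z^*$, because $\ell(2z_*)\to1$ and $\ell(z^*)\le\frac12+o(1)$. The value $\tilde Z$ is determined by $\int_0^{\tilde Z}\zeta=\lim\X(t_\eps)$. Thus there is a continuous function $\tilde Z$ on $[0,T_0]$, with $\tilde Z(0)=Z(0)$, such that
\begin{equation}\label{ell}
\ell(t_\eps,z)\to\one_{(0,\tilde Z(t))}(z)\qquad\text{for all }z\ne\tilde Z(t),\ z>0 .
\end{equation}

For a.e.\ $t<T_0$ and every $k$, Proposition \ref{rigid}$(ii)$ applies along those $\eps$ for which $LD\le k$ at time $t$. By \eqref{cheb}, it follows that
\[
\rx\to\tfrac13\lambda_{\tilde Z}^3\qquad\text{and}\qquad\|u_\eps(L\,\cdot)-U_{\tilde Z}\|_{L^1}\to0
\]
in measure on $(0,T_0)$. By uniform integrability, both limits hold in $L^1(0,T_0)$. Therefore
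\[
\int_{Z(0)}^{\tilde Z(t)}\frac{dz}{z^2}=\frac13\int_0^t\lambda_{\tilde Z(s)}^3\,ds ,
\]
and \eqref{ODE} gives $\tilde Z=Z$ on $[0,T_0]$.

Since $z^*>Z(T_0)$, \eqref{ell} yields $y(T_\eps,z^*)\le\eps^{2-o(1)}<\eps$. Hence $T_\eps=T$ for small $\eps$. This proves the convergence of $u_\eps$.

{\it Step 4: the wet set.} Let $t_\eps\to t$ in $[0,T]$, and let $z_1>Z(t)$. By H\"older's inequality, \eqref{apriori} and \eqref{ell}, at time $t_\eps$,
\[
|\{z>z_1:u>0\}|\le\Big(\frac{y(z_1)}\eps\Big)^{\frac{m-1}m}\Big(\int_{\{u>0\}}\Big(\frac\eps u\Big)^{m-1}dz\Big)^{\frac1m}\to0 .
\]
On the other hand, \eqref{agree} and \eqref{ell} give $\A(t_\eps)\to\int_0^{Z(t)}\zeta$ for every $z_*$. Also, $\phi(u)/L\le(1+o(1))\one_{\{u>0\}}$ for $z\ge z_*$. So the measure of the dry part of $(2z_*,Z(t))$ tends to zero. Since $z_*$ is arbitrarily small, the proof is complete.
\end{proof}

\end{document}
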